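\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\intr}{int}

\title{How Often a Predator Survives Chaos of the Prey: Sharp Survival Laws and a Riddled Basin for the Two-Dimensional Logistic Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee et al. observed in simulations of a two-dimensional logistic map that an overpopulated predator may die out while its prey becomes chaotic. We prove that this chaotic extinction occurs and determine how often it is avoided. Take almost any growth rate $\mu$ at which the prey is topologically mixing, and suppose that a rare predator has a positive growth factor but a negative invasion exponent. Among initial states with predator density below $\varepsilon$, the fraction that recovers is $\varepsilon^{\kappa+o(1)}$. Here $\kappa$ is given by a variational formula and is assumed not to exceed an explicit threshold. At the interspecies parameters of Lee et al., the threshold is infinite for a set of growth rates of positive measure. For these rates, the same law gives the chance of reaching the stable coexistence equilibrium, whose basin riddles the extinction set. When the death parameter is zero, a predator that initially outnumbers its prey by a factor of at least $R$ survives with probability $\exp[-(\kappa+o(1))(\log R)^2/(2\log\mu)]$. The proofs allow for the critical point of the prey map and for the feedback of the predator on the prey.
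\end{abstract}

\section{Introduction}
A rare predator grows or declines according to a geometric mean of its food supply. A fluctuating prey may therefore fail to support a predator that would thrive on the same prey at equilibrium. One then wants to know how likely the predator is to recover after a crash.

This question has been approached in two ways. The first is simulation of population models. Neubert and Kot \cite{NK} described the collapse of the predator in discrete predator-prey maps, and Danca et al. \cite{Danca} found orbits on which the predator vanishes while the prey stays chaotic. Lee et al. \cite{Lee} introduced the map studied here and called the phenomenon \emph{chaotic extinction}. With the same interspecies parameters, equal initial populations led to coexistence, whereas a tenfold excess of predators led to extinction for growth rates above about $3.824$, with a few isolated exceptions.

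The second approach is the theory of attractors in invariant subspaces. Alexander et al. \cite{AYYK} introduced riddled basins. They and Ashwin et al. \cite{ABS} gave conditions under which a negative transverse Lyapunov exponent produces a basin of positive measure. Ott et al. \cite{Ott} used a diffusion approximation to predict a power law for the fraction of nearby points that escape, and Podvigina and Ashwin \cite{PA} formalized such exponents as stability indices. The closest rigorous work is that of Keller \cite{Keller}, who identified an exponent of this kind with the positive zero of a pressure function for skew products over a uniformly hyperbolic base. Mohd Roslan and Ashwin \cite{RA} treated a piecewise linear skew product.

However, these scaling theorems do not cover the predator-prey map. The prey map has a critical point, and the predator acts back on the prey. Together these features allow an arbitrarily small predator population to change the long-run statistics of the prey. Large deviation estimates for the prey alone are therefore not enough.

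We handle this by discarding a thin cusp around the critical curve and estimating areas along all remaining orbits. The form of the exponent comes from \cite{Ott,Keller}, and the treatment of close approaches to the critical point adapts the binding argument of Benedicks and Carleson \cite{BC}.

The results are as follows. First, we prove the power law in the presence of both a critical point and feedback (Theorem \ref{thm:rare}). Second, we derive a law for the risk caused by overpopulation (Theorem \ref{thm:over}). Third, we verify every hypothesis at the interspecies parameters of \cite{Lee}, for growth rates just below $1+\sqrt8\approx3.828$, and prove that the extinction set is riddled (Theorem \ref{thm:lee}). No simulation is used.

\section{Model Formulation}
We first state the map and our hypotheses. We then collect properties of the $1$D logistic map and transfer them to a strip along the predator-free axis. The letter $C$ denotes constants that may change from line to line.

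\subsection{The map and two hypotheses}
The map of \cite{Lee} is
\begin{equation}\label{eq:map}
F(x,y)=\bigl(f(x)-\mu_1xy,\ y\,(g(x)+\nu_0y)\bigr),\qquad f(x)=\mu x(1-x),\quad g(x)=\nu_1x-\nu_0,
\end{equation}
where $x$ is the prey and $y$ the predator. The parameters are $\mu_1=\alpha\mu$, $\nu_0=\beta\mu$ and $\nu_1=\gamma\mu$, with $\alpha,\gamma>0$ and $\beta\ge0$. We write $z_n=(x_n,y_n)=F^n(z)$. Let $c=1/2$, $c_k=f^k(c)$, $K=[c_2,c_1]$ and $x^*=1-1/\mu$.

\begin{hyp}\label{h1}
The map $f:K\to K$ is topologically exact, that is, every subinterval eventually covers $K$. It has an absolutely continuous invariant probability $m$, the sequence $(c_k)$ is equidistributed for $m$, and
\[
\lim_{n\to\infty}\frac1n\log|Df^n(c_1)|=\chi:=\int\log|f'|\,dm>0 .
\]
\end{hyp}

\begin{hyp}\label{h2}
We have $g>0$ on $K$, and with $\varphi=\log g$ the invasion exponent $\Lambda=\int\varphi\,dm$ is negative.
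\end{hyp}

By Avila and Moreira (\cite{AM1}, and \cite[Theorem B and its corollary]{AM2}), Hypothesis \ref{h1} holds for almost every $\mu$ at which $f$ is exact on $K$. Such $\mu$ form a set of positive measure, with density one at $4$ \cite{Jak,Yoc}. The hypothesis forces $3<\mu<4$, and the existence of the limit gives
\begin{equation}\label{eq:slow}
r_n:=\min_{1\le k\le n}|c_k-c|=e^{-o(n)} .
\end{equation}

Fix $I=[u,v]\subset(0,1)$ with $K\subset\intr I$, $f(I)\subset\intr I$ and $g>0$ on $I$. Any $u\in(\beta/\gamma,c_2)$ will do if $v$ is close to $c_1$. We extend $\varphi$ from $I$ to a Lipschitz function on $[0,1]$.

\subsection{Lyapunov exponents and the survival exponent}
For an $f$-invariant probability $\nu$ on $K$, let $h(\nu)$ be its entropy and $\chi(\nu)=\int\log|f'|\,d\nu\ge h(\nu)$ its Lyapunov exponent. Define
\begin{equation}\label{eq:kappa}
\kappa=\inf\left\{\frac{\chi(\nu)-h(\nu)}{\int\varphi\,d\nu}:\ \int\varphi\,d\nu>0\right\},\qquad
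\kappa_*=\begin{cases}\chi/(\chi+\Lambda),&\chi+\Lambda>0,\\ \infty,&\chi+\Lambda\le0.\end{cases}
\end{equation}
Note that $\kappa_*>1$. Write $S_n\Phi=\sum_{k<n}\Phi\circ f^k$. We use three known facts, all valid under Hypothesis \ref{h1}.

\begin{enumerate}
\item[(A)] \emph{Large deviations} \cite[Main Theorem and Sect.~1.2]{CRT}, combined with Varadhan's lemma. For continuous $\Phi$,
\[
P(\Phi):=\lim_{n\to\infty}\frac1n\log\int_Ke^{S_n\Phi}dx=\sup_\nu\Bigl(h(\nu)-\chi(\nu)+\int\Phi\,d\nu\Bigr)=\max_\nu\Bigl(\int\Phi\,d\nu-\mathcal I(\nu)\Bigr).
\]
The rate function $\mathcal I\ge0$ is lower semicontinuous and vanishes only at $m$.

\item[(B)] \emph{Horseshoes} \cite[Lemma 2.2 and, for zero entropy, the proof of Proposition 2.1]{CRT}. Let $\nu$ be ergodic and $\zeta>0$. There are $q\ge1$, a closed interval $L\subset K$ and $d\ge e^{q(h(\nu)-\zeta)}$ disjoint subintervals of $L$, each mapped diffeomorphically onto $L$ by $f^q$. On them, $1<|Df^q|\le e^{q(\chi(\nu)+\zeta)}$ and $|q^{-1}S_q\varphi-\int\varphi\,d\nu|\le\zeta$.

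\item[(C)] \emph{Exponential shrinking} \cite{NS,RL}. There are $\delta_0>0$ and $\lambda>1$ such that every interval $H\subset K$ with $|f^nH|\le\delta_0$ has $|H|\le C\lambda^{-n}$.
\end{enumerate}

Let $I'\supset K$ be a compact subinterval of $(0,1)$. Points of $I'\setminus K$ enter $K$ in a bounded number of steps, with derivative bounded away from zero. Hence $K$ may be replaced by $I'$ in the integral in (A).

Similarly, if $f^l(I')\subset K$, then $|f^lH|\ge|H|^{2^l}/C$ for intervals $H\subset I'$. So, with a smaller $\lambda$, (C) holds for all intervals $H\subset[0,1]$ that meet $I$. Applying it at time $n+j$, with $j$ maximal such that $4^j|f^nH|\le\delta_0$, gives a constant $\sigma>0$ with
\begin{equation}\label{eq:shrink}
|H|\le C\lambda^{-n}|f^nH|^\sigma\qquad\text{whenever $H$ meets $I$ and }|f^nH|\le\delta_0 .
\end{equation}

\begin{lemma}\label{lem:pressure}
\begin{enumerate}
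\item If $\Phi$ is continuous and $\int\Phi\,dm<0$, then $P(s\Phi)<0$ for all small $s>0$.
\item We have $\kappa>0$, and $P(t\varphi)<0$ for $0<t<\kappa$.
\item We have $\kappa<\infty$ if and only if $g(x^*)>1$, and then $\kappa\le\log(\mu-2)/\log g(x^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the compact set of measures with $\int\Phi\,d\nu\ge\frac12\int\Phi\,dm$, we have $\mathcal I\ge\mathcal I_0>0$. Thus $P(s\Phi)\le\max(\frac s2\int\Phi\,dm,\ s\|\Phi\|_\infty-\mathcal I_0)$, which proves 1.

In particular $P(t\varphi)<0$ for small $t>0$, so $\kappa>0$. By (A), $P(t\varphi)\le0$ on $(0,\kappa)$, and convexity gives 2.

The mean $\bar x$ of an invariant measure satisfies $\bar x\le\mu\bar x(1-\bar x)$, so $\bar x\le x^*$. Jensen's inequality gives $\int\varphi\,d\nu\le\varphi(x^*)$. Taking $\nu=\delta_{x^*}$ in Eq.(\ref{eq:kappa}) completes 3.
\end{proof}

Thus $\kappa$ is finite exactly when the predator could invade a prey held at its equilibrium.

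\subsection{Properties of the $1$D logistic map}
Let $U=(c-r,c+r)$ with $r$ small. The point of the next lemma is that its second bound does not depend on $r$.

\begin{lemma}\label{lem:tree}
Let $\Phi$ be Lipschitz with $P(\Phi)<-4\theta<0$. For $\xi\in I$, let $\Sigma_n(\xi)$ be the sum of $e^{S_n\Phi(x)}/|Df^n(x)|$ over all $x\in I$ such that $f^n(x)=\xi$ and $f^j(x)\notin U$ for $0\le j<n$. Then, with $C$ independent of $r$ and $n$,
\[
\Sigma_n(\xi)\le Cr^{-1/\sigma}e^{-4\theta n}\quad(\xi\in I),\qquad \Sigma_n(\xi)\le Ce^{-3\theta n}\quad(\xi\in\overline U).
\]
\end{lemma}

\begin{proof}
Let $\rho\le\rho_0$, where $\rho_0$ is a small constant. For $x$ in the sum, let $H_x$ be the component of $f^{-n}(\xi-\rho,\xi+\rho)$ containing $x$. By Eq.(\ref{eq:shrink}), $H_x$ lies in a fixed compact $I'\subset(0,1)$, and $S_n\Phi$ varies by at most $C$ on it.

Suppose that none of the intervals $f^jH_x$, $j<n$, contains $c$. Then each $H_x$ maps diffeomorphically onto $(\xi-\rho,\xi+\rho)$, and the $H_x$ are disjoint. The Koebe principle \cite{MS} gives $|H_x|\ge\rho/(C|Df^n(x)|)$. Therefore
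\[
\Sigma_n(\xi)\le C\rho^{-1}\int_{I'}e^{S_n\Phi}dx\le C\rho^{-1}e^{-4\theta n}.
\]
For $\rho=r^{1/\sigma}/C$, Eq.(\ref{eq:shrink}) gives $|f^jH_x|<r$, so the supposition holds. This is the first bound.

Now let $\xi\in\overline U$. If $r_n\ge2r$, take $\rho=\min(r_n/2,\rho_0)$. The supposition holds because $(\xi-\rho,\xi+\rho)$ contains none of $c_1,\dots,c_n$. If $r_n<2r$, use the first bound and $r^{-1}<2/r_n$. In both cases Eq.(\ref{eq:slow}) gives the second bound.
\end{proof}

\subsection{Properties of Eq.(\ref{eq:map}) near the predator-free axis}
Let $Q_\eta=I\times(0,\eta]$ and $d\omega=dx\,dy/y$. The signed Jacobian of $F$ with respect to $\omega$ is
\[
J=\frac{\det DF}{g(x)+\nu_0y}=\frac{(f'(x)-\mu_1y)(g(x)+2\nu_0y)+\mu_1\nu_1xy}{g(x)+\nu_0y}.
\]
So $J=f'(x)+O(y)$ and $\partial_xJ=-2\mu+O(y)$. If $\beta=0$, then $J=f'(x)$.

Fix a small $\eta_0$, so that $F(Q_{\eta_0})\subset I\times(0,\infty)$. Then \emph{a point has at most one preimage in $Q_{\eta_0}$ for each sign of $J$}. Indeed, given $(x',y')$, the positive root $y(x)$ of $y(g(x)+\nu_0y)=y'$ is $O(y')$ in $C^2(I)$. Hence $f(x)-\mu_1xy(x)$ is strictly concave, and its derivative has the sign of $J$.

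For the rest of this subsection, fix a Lipschitz function $\Phi$ and a number $a$ with
\begin{equation}\label{eq:admissible}
P(\Phi)<0,\qquad \bar\Phi:=\int\Phi\,dm<0,\qquad 0<a<1+|\bar\Phi|/\chi .
\end{equation}
We may then choose $b$ with $1/(\chi+|\bar\Phi|)<b<\min(2,1/a)/\chi$. Define the \emph{cusp} and the \emph{weight} of an orbit segment by
\[
Z_a=\{z\in Q_{\eta_0}:|J(z)|<y^a\},\qquad W_n(z)=\prod_{k<n}\frac{e^{\Phi(x_k)}}{|J(z_k)|}.
\]
The cusp has width $O(y^a)$ at height $y$. An orbit that comes near the critical curve but misses the cusp follows the critical orbit of $f$ long enough to make up for the small Jacobian.

\begin{lemma}\label{lem:bind}
There are $\theta,\delta_1,C_1>0$ with the following property. Let $z\in Q_{\eta_0}\setminus Z_a$ have $\delta:=|J(z)|\le\delta_1$, and put $p=p(z)=\lceil b\log(1/\delta)\rceil$. Then $W_p(z)\le e^{-4\theta p}$, and for $1\le k\le p$:
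\begin{enumerate}
\item $|x_k-c_k|\le e^{-\theta p}$ and $y_k\le C_1y$;
\item $z_k\notin Z_a$, and $J(z_k)$ has the sign of $f'(c_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking $\delta_1$ small makes $p$ large. Choose $\zeta>0$ with $\chi+3\zeta<\min(2,1/a)/b$, and put $e_k=|x_k-c_k|$. Since $|x-c|\le C(\delta+y)$ and $y\le\delta^{1/a}$,
\[
e_1+y\le C(\delta^2+\delta^{1/a})\le Ce^{-(\chi+3\zeta)p}.
\]
Uniformly for $1\le j\le k\le p$, Hypothesis \ref{h1} gives $|f'(c_j)|\ge e^{-o(p)}$ and $\prod_{i=j}^{k-1}|f'(c_i)|\le e^{\chi p+o(p)}$. Also, $\sup_k\prod_{i=1}^kg(c_i)<\infty$, because $(c_i)$ is equidistributed and $\Lambda<0$.

Assume that $e_j\le e^{-\zeta p}$ and $y_j\le C_1y$ for $1\le j<k$. For these $j$,
\[
\frac{y_{j+1}}{y_j}=g(c_j)\bigl(1+O(e^{-\zeta p})\bigr),\qquad e_{j+1}\le|f'(c_j)|\bigl(1+e^{-\zeta p/2}\bigr)e_j+\mu_1C_1y .
\]
The first relation gives $y_k\le C_1y$ for a suitable fixed $C_1$ and large $p$. The second gives $e_k\le Cp(e_1+y)e^{\chi p+o(p)}\le e^{-\zeta p}$. This proves 1 by induction.

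It follows that $J(z_k)=f'(c_k)(1+O(e^{-\zeta p/2}))$. Its modulus is at least $e^{-o(p)}$, while $y_k^a\le C\delta$, which proves 2. Finally,
\[
W_p(z)=\delta^{-1}e^{(\bar\Phi-\chi)p+o(p)}\le e^{-(\chi+|\bar\Phi|-1/b)p+o(p)},
\]
and $\chi+|\bar\Phi|>1/b$.
\end{proof}

Decrease $\theta$ so that $P(\Phi)<-4\theta$, and increase $C_1$ so that $C_1\ge\max(1,g+\nu_0y)$ on $Q_{\eta_0}$. For small $r$ and $\eta\le r$, we define the \emph{free times} of $z\in Q_\eta$. Time $0$ is free. At a free time $n$:
\begin{enumerate}
\item if $y_n>\eta$ or $z_n\in Z_a$, the orbit is \emph{stopped} and has no later free time;
\item otherwise, if $x_n\notin U$, the next free time is $n+1$;
\item otherwise a \emph{bound period} begins, and the next free time is $n+p(z_n)$.
\end{enumerate}
Up to and including any free time, the orbit lies in $Q_{C_1\eta}\subset Q_{\eta_0}$. The following is our main estimate.

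\begin{lemma}\label{lem:main}
If $r$ is small and $\eta$ is sufficiently small depending on $r$, then for all $n\ge0$ and all Borel $\psi\ge0$,
\begin{equation}\label{eq:main}
\int_{\{z\in Q_\eta:\ n\text{ is free}\}}e^{\sum_{k<n}\Phi(x_k)}\,\psi(z_n)\,d\omega(z)\le Ce^{-2\theta n}\int_{Q_{C_1\eta}}\psi\,d\omega .
\end{equation}
\end{lemma}

\begin{proof}
Let $T_n$ be the supremum over $w$ of $\sum W_n(z)$, where the sum is over all $z\in Q_\eta$ with $z_n=w$ and $n$ free. By the change of variables formula, it suffices to show $\sum_ne^{2\theta n}T_n<\infty$.

Call $z_0,\dots,z_n$ a \emph{run} of length $n\ge0$ if $z_j\in Q_\eta$ and $x_j\notin U$ for all $j<n$. Let $M_n(\eta)$ be the supremum over $w$ of the total weight of runs of length $n$ ending at $w$. Let $M_n^U(\eta)$ be the same supremum over $w\in U\times(0,\eta]$.

Fix $r$ and $n$. For small $\eta$, $J$ has the sign of $f'$ along a run. A run is then determined by its endpoint and its left-right itinerary. As $\eta\to0$, runs converge along subsequences to orbits of $f$ counted in Lemma \ref{lem:tree}, with the same itineraries and the limiting weights. Hence
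\[
\limsup_{\eta\to0}M_n(\eta)\le Cr^{-1/\sigma}e^{-4\theta n},\qquad\limsup_{\eta\to0}M_n^U(\eta)\le Ce^{-3\theta n}.
\]
The sequence $M_n(\eta)$ is submultiplicative. Using the first bound for one large $n$, we obtain $M_n(\eta)\le C(r)e^{-3\theta n}$ for all $n$ and all small $\eta$. This dominates $M_n^U(\eta)$, so the second bound gives
\[
\sum_ne^{2\theta n}M_n^U(\eta)\le C_0\qquad\text{for }\eta\le\eta(r),
\]
with $C_0$ independent of $r$.

At most two bound periods of length $p$ end at a given point, since Lemma \ref{lem:bind} prescribes the sign of $J$ at every step but the first. Moreover $p\ge p_0(r)$, where $p_0(r)\to\infty$ as $r\to0$. Choose $r$ so that $\sum_{p\ge p_0(r)}2e^{-4\theta p}e^{2\theta p}\le1/(2C_0)$.

An orbit segment ending at a free time consists of $j+1$ runs separated by $j$ bound periods, for some $j\ge0$. Every run but the last ends in $U\times(0,\eta]$. Summing backward from the endpoint gives
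\[
\sum_ne^{2\theta n}T_n\le\Bigl(\sum_ne^{2\theta n}M_n(\eta)\Bigr)\sum_{j\ge0}2^{-j}<\infty.\qedhere
\]
\end{proof}

\section{Results and Discussions}
We say that the predator \emph{goes extinct} if the orbit stays in the open positive quadrant and $y_n\to0$. Let $\cS$ be the set of all other initial states. Let $\cR_\eta$ be the set of states that \emph{recover} to level $\eta$, meaning that $y_n>\eta$ for some $n$.

An \emph{escape set} is an open set $\cT$ with $F^{-1}(\cT)\subset\cT$, such that $\cT\cap\{y>0\}$ accumulates at a point of $\intr K\times\{0\}$. If $\kappa<\infty$, then $(x^*,0)$ is a source by Lemma \ref{lem:pressure}, so $\cR_\eta$ is an escape set for all small $\eta$. Write
\[
p_\varepsilon(A)=\area(A\cap Q_\varepsilon)/\area(Q_\varepsilon).
\]

\begin{theorem}\label{thm:rare}
Under Hypotheses \ref{h1} and \ref{h2}, the following hold as $\varepsilon\to0$.
\begin{enumerate}
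\item $p_\varepsilon(\cS\cup\cR_\eta)=O(\varepsilon^t)$ for every $\eta>0$ and every $t<\min(\kappa,\kappa_*)$.
\item There is a set $\cE$ of extinction states on which $(x_n)$ is equidistributed for $m$ and $\frac1n\log y_n\to\Lambda$, with $1-p_\varepsilon(\cE)=O(\varepsilon^t)$ for every $t<\min(\kappa,1)$.
\item For every escape set $\cT$ and every $t>\kappa$, we have $p_\varepsilon(\cT)\ge\varepsilon^t$ for small $\varepsilon$.
\end{enumerate}
In particular, if $\kappa$ is finite and $\kappa\le\kappa_*$, then $p_\varepsilon(\cR_\eta)=\varepsilon^{\kappa+o(1)}$ for every small $\eta$.
\end{theorem}

To describe overpopulation, let $\Omega_R=\{x>0,\ y\ge Rx,\ x+\alpha y<1\}$. The last inequality says that the prey is still positive after one step. Put
\[
\pi_R(A)=\frac{\area(A\cap\Omega_R)}{\area(\Omega_R)},\qquad \ell_R=\frac{(\log R)^2}{2\log\mu}.
\]
Here we take $\beta=0$, because for $\beta>0$ a very scarce prey can make $y_1$ negative.

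\begin{theorem}\label{thm:over}
Assume Hypotheses \ref{h1} and \ref{h2} and $\beta=0$.
\begin{enumerate}
\item If $t<\min(\kappa,\kappa_*)$, then $\pi_R(\cS)\le e^{-t\ell_R}$ for large $R$.
\item If $t>\kappa$ and $\cT$ is an escape set, then $\pi_R(\cT)\ge e^{-t\ell_R}$ for large $R$.
\end{enumerate}
\end{theorem}

The categories \textbf{Normal} and \textbf{Extinction} of \cite{Lee} both have $\alpha=1$, $\beta=0.001$ and $\gamma=0.5$. The next theorem includes these values.

\begin{theorem}\label{thm:lee}
There is a set $\Gamma$ of growth rates, of positive measure in every left neighborhood of $1+\sqrt8$, such that the following hold for $\mu\in\Gamma$, $\alpha=1$, $\gamma=1/2$ and $0\le\beta\le0.01$.
\begin{enumerate}
\item Hypotheses \ref{h1} and \ref{h2} hold, $0<\kappa<2$, and $\kappa_*=\infty$.
\item The coexistence equilibrium is a sink. If $\cB$ is its basin, then both $p_\varepsilon(\cB)$ and $p_\varepsilon(\cS)$ equal $\varepsilon^{\kappa+o(1)}$. For $\beta=0$, both $\pi_R(\cB)$ and $\pi_R(\cS)$ equal $e^{-(\kappa+o(1))\ell_R}$.
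\item The set $\cE$ has positive area, and almost every point of $\cE$ lies in the closure of the open set $\cB$.
\end{enumerate}
\end{theorem}

\subsection{Extinction}
\begin{proof}[Proof of Theorem \ref{thm:rare}, part 1]
Let $0<t<\min(\kappa,\kappa_*)$ and $\Phi=t\varphi$. Then $P(\Phi)<0$ by Lemma \ref{lem:pressure}. The inequality $t<\kappa_*$ is equivalent to $t<1+t|\Lambda|/\chi$, so Eq.(\ref{eq:admissible}) holds for some $a>t$.

Take $\eta$ in Lemma \ref{lem:main} so small that $C_1\eta$ is below the given recovery level and that
\[
(y_n/y_0)^t=\prod_{k<n}(g(x_k)+\nu_0y_k)^t\le e^{\theta n}e^{\sum_{k<n}\Phi(x_k)}
\]
at free times. With $\psi=y^{-t}1_A$, Eq.(\ref{eq:main}) gives
\begin{equation}\label{eq:weighted}
\int_{\{n\text{ is free},\ z_n\in A\}}y_0^{-t}\,d\omega\le Ce^{-\theta n}\int_{A\cap Q_{C_1\eta}}y^{-t}\,d\omega .
\end{equation}

For $A=Z_a\cup\{y>\eta\}$, the integral on the right is finite because $a>t$. Summing over $n$ shows that $y^{-t}$ is $\omega$-integrable on the set of stopped points.

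For $A=\{y>e^{-\theta n/(2t)}\}$, the right side is $O(e^{-\theta n/2})$. By the Borel-Cantelli lemma, almost every point that is never stopped has $y_n\to0$ along its free times. By Lemma \ref{lem:bind}, it then has $y_n\to0$ along all times.

Let $\cN\subset Q_\eta$ consist of the points that are stopped or have $y_n\not\to0$. We have shown $\int_{\cN}y^{-t}d\omega<\infty$, so
\begin{equation}\label{eq:omega}
\omega(\cN\cap Q_\varepsilon)\le C\varepsilon^t,\qquad\area(\cN\cap Q_\varepsilon)\le C\varepsilon^{1+t}.
\end{equation}
All other points of $Q_\eta$ go extinct without leaving $Q_{C_1\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rare}, part 2]
Let $\cG$ be the set of points whose orbits stay in $Q_{\eta_0}\setminus Z_1$ and have $y_n\to0$. For $0<t<\min(\kappa,1)$ we may take $a=1$ above. Then $Q_\eta\setminus\cN\subset\cG$ by Lemma \ref{lem:bind}, so $1-p_\varepsilon(\cG)=O(\varepsilon^t)$.

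We record two facts for later use. For $a=1$ and any choice of $\Phi$, $r$ and $\eta$, every point of $\cG$ has an iterate in $Q_\eta$ that is never stopped. Also, preimages of null sets under $F$ are null, since $\det DF$ is a nonzero polynomial.

Let $\Phi_0$ be Lipschitz with $\int\Phi_0\,dm<0$. By Lemma \ref{lem:pressure}, $\Phi=s\Phi_0$ and $a=1$ satisfy Eq.(\ref{eq:admissible}) for small $s>0$. Fix $C_2>\max_I|\varphi|$, so that orbits in the strip have $y_n>e^{-C_2n}$ for large $n$. Apply Eq.(\ref{eq:main}) with $\psi$ the indicator of $\{y>e^{-C_2n}\}$. The right side is $O(ne^{-2\theta n})$, which is summable. So, for almost every point that is never stopped, the sums $\sum_{k<n}\Phi(x_k)$ are bounded above along free times.

Inside a bound period these sums rise by at most a constant, because $\sum_{k<n}\Phi(c_k)$ is bounded above and $|x_k-c_k|\le e^{-\theta p}$. Therefore $\limsup\frac1n\sum_{k<n}\Phi_0(x_k)\le0$ almost everywhere on $\cG$.

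Let $\Phi_0$ run through a countable family that is uniformly dense among the continuous functions of negative mean. This gives equidistribution on a subset $\cE$ of full measure in $\cG$. There,
\[
\frac1n\log\frac{y_n}{y_0}=\frac1n\sum_{k<n}\log(g(x_k)+\nu_0y_k)\to\Lambda.\qedhere
\]
\end{proof}

\subsection{Recovery}
Part 3 of Theorem \ref{thm:rare} follows from the next lemma, since $dx\,dy=y\,d\omega$. Its more precise form is needed for Theorem \ref{thm:over}.

\begin{lemma}\label{lem:lower}
Let $\cT$ be an escape set, $t>\kappa$, and $N$ an interval centered at $x^*$. There is $C$ such that $\omega\bigl(\cT\cap(N\times[\varepsilon/C,\varepsilon])\bigr)\ge\varepsilon^t$ for all small $\varepsilon$.
\end{lemma}

\begin{proof}
Since $(x^*,0)$ is a source, we may shrink $N$ and choose $\eta'$ so that the local inverse $G$ of $F$ maps $N\times(0,\eta']$ into itself. It divides $y$ by a factor between two constants greater than $1$, and divides $\omega$ by at most $4$.

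By ergodic decomposition there is an ergodic $\nu$ with $\bar\varphi=\int\varphi\,d\nu>0$ and $t_0:=(\chi(\nu)-h(\nu))/\bar\varphi<t$. Apply (B) with $\zeta<\bar\varphi/3$. The $d$ inverse branches of $f^q$ are contractions, so after a slight enlargement of $L$ they map $L$ into its interior. For small $\eta$, the inverse function theorem continues them to inverse branches $\Psi_1,\dots,\Psi_d$ of $F^q$. These map $L\times(0,\eta]$ into itself and have disjoint images. Each divides $y$ by a factor between $e^{q(\bar\varphi-3\zeta)}$ and $e^{q(\bar\varphi+3\zeta)}$, and divides $\omega$ by at most $e^{q(\chi(\nu)+3\zeta)}$.

The fixed point of the first branch is periodic for $f$, so it is not on the infinite orbit $(c_k)$. By exactness it has a noncritical iterated preimage in $\intr N$. Composing the corresponding local inverse with a high power of $\Psi_1$ gives, for small $\eta$, an inverse branch $\Psi_0:L\times(0,\eta]\to N\times(0,\eta']$ of an iterate of $F$. It changes $y$ and $\omega$ by bounded factors.

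Next we show that $\cT$ meets $L\times(0,\eta)$. Take $l$ with $f^l(L)\supset K$, and take $(x',y')\in\cT$, with $y'>0$, very near the accumulation point in $\intr K\times\{0\}$. For each $x\in L$ there is a unique small $y(x)>0$, continuous in $x$, such that $F^l(x,y(x))$ has height $y'$. The first coordinate of this image is uniformly close to $f^l(x)$, so it equals $x'$ for some $x$. Hence $\cT\cap(L\times(0,\eta))$ contains a closed disc $V$.

Choose $n$ with $nq(\bar\varphi+3\zeta)=\log(1/\varepsilon)-O(1)$, so that the $d^n$ disjoint sets $\Psi_0\Psi_{i_1}\cdots\Psi_{i_n}(V)\subset\cT$ all lie above height $\varepsilon$. Their heights are at most $C\varepsilon e^{6\zeta nq}$, and their total $\omega$-measure is at least $e^{-nq(\chi(\nu)-h(\nu)+4\zeta)}/C$.

Apply $G$ to each of their points until the height is first at most $\varepsilon$. The result lies in $\cT\cap(N\times[\varepsilon/C,\varepsilon])$. For small $\varepsilon$ this takes $O(\zeta\log(1/\varepsilon))$ steps, with a constant independent of $\zeta$. Keep the number of steps that carries the most measure. The image has measure at least $\varepsilon^{t_0+O(\zeta)}$, which exceeds $\varepsilon^t$ when $\zeta$ is small.
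\end{proof}

\subsection{Overpopulation}
An excess of predators acts by making the predator rare. For example, the initial state $(0.01,0.1)$ of \cite{Lee} has $y_1=0.00041\mu<0.002$. For $\beta=0$ the depth of the crash can be computed from
\begin{equation}\label{eq:inverse}
x_{n+1}+(\alpha/\gamma)y_{n+1}=f(x_n),\qquad y_{n+1}=\nu_1x_ny_n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:over}, part 1]
Choose the left end of $I$ so that $u\le1/8$ and $\nu_1u\le1$. Let $z\in\Omega_R$ with $R$ large. Then $x_0\le C/R$, $x_1>0$ and $y_1\le C/R$. While $x_k<u$, we have $y_{k+1}\le y_k$ and $x_{k+1}\le\mu x_k$, and also $x_{k+1}\ge2x_k$ if $k\ge1$. So there is a first $n$ with $x_n\ge u$, and $x_n\in I$. Since $n\ge\log R/\log\mu-O(1)$,
\[
y_n=y_0\prod_{k<n}\nu_1x_k\le C\prod_{k<n}\min(1,C\mu^k/R)\le\varepsilon_R:=e^{-\ell_R+C\log R}.
\]
On the set of points with a given $n$, the map $F^n$ is injective by Eq.(\ref{eq:inverse}). It multiplies $\omega$ by at least $2^n$, because $J=f'>2$ there. Eq.(\ref{eq:omega}) now gives
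\[
\area(\cS\cap\Omega_R)\le\alpha^{-1}\omega(\cS\cap\Omega_R)\le C\varepsilon_R^{\,t}
\]
for every $t<\min(\kappa,\kappa_*)$. As $\area(\Omega_R)$ has order $1/R$ and $\log R=o(\ell_R)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:over}, part 2]
Let $\xi_0=x^*$, and let $\xi_{i+1}$ be the preimage of $\xi_i$ in $(0,c)$. Then $\xi_i$ has order $\mu^{-i}$. Fix a small $\tau>0$ and put
\[
j=\Bigl\lceil\frac{(1+2\tau)\log R}{\log\mu}\Bigr\rceil,\qquad\varepsilon=R^{-\tau}\prod_{i=1}^j\nu_1\xi_i=e^{-(1+2\tau)^2\ell_R+O(\log R)} .
\]
Fix $s>0$ so small that $e^{2s}x^*<c_1$ and $e^{sj}\le R^{\tau/2}$ for large $R$. Starting from a point of $N\times[\varepsilon/C,\varepsilon]$, take successive preimages $(x^{(i)},y^{(i)})$ in $\{x<c\}$ by Eq.(\ref{eq:inverse}). We claim that, for small $N$ and large $R$, they exist and satisfy $|\log(x^{(i)}/\xi_i)|\le s$ for $i\le j$.

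Suppose this holds up to some $i<j$. For $l\le i$,
\[
y^{(l)}\le e^{sj}R^{-\tau}\prod_{l<k\le j}\nu_1\xi_k\le CR^{-\tau/2}x^{(l)} .
\]
In logarithmic coordinates, the left inverse of $f$ has derivative $1+O(x)$ on $(0,e^{2s}x^*]$. Since $\sum\xi_l<\infty$, we get
\[
|\log(x^{(i+1)}/\xi_{i+1})|\le C(|N|+jR^{-\tau/2})\le s,
\]
which proves the claim.

Consequently $R^{-3\tau/2}/C\le y^{(j)}\le R^{-\tau/2}$ and $x^{(j)}\le CR^{-1-2\tau}$, so the $j$th preimage lies in $\Omega_R$. Each step divides $\omega$ by at most $\mu$. By Lemma \ref{lem:lower}, $\area(\cT\cap\Omega_R)\ge R^{-C}\varepsilon^{t'}$ for any $t'\in(\kappa,t)$. It remains to take $\tau$ with $(1+2\tau)^2t'<t$.
\end{proof}

\subsection{Normal and Extinction at the same parameters}
In this subsection $\alpha=1$, $\gamma=1/2$, $0\le\beta\le0.01$ and $3.82\le\mu\le3.83$. Put $X=\mu x$ and $Y=\mu y$. The coexistence equilibrium is
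\[
X_3=\frac{2+2\beta}{1-2\beta}\in[2+6\beta,\,2.07],\qquad Y_3=\mu-1-X_3\in[0.75,\,0.83].
\]
Its Jacobian matrix has trace $2-X_3+\beta Y_3\in[-0.07,0]$ and determinant $(1-X_3)(1+\beta Y_3)+X_3Y_3/2\in(-0.4,0)$. It is therefore a sink.

Let $D=Y_3-Y$, $A=X-X_3-2\beta D$ and $s_0=2+2\beta=(1-2\beta)X_3$. With primes denoting images, Eq.(\ref{eq:map}) becomes
\begin{equation}\label{eq:AD}
Y'=Y(1+A/2),\qquad D'=D-YA/2,\qquad A'=(1+\beta Y)A+X\bigl((1-2\beta)D-A\bigr).
\end{equation}
Consider the triangle $\Delta=\{0<Y<Y_3,\ 0\le A\le s_0D\}$, whose apex is the equilibrium. On it,
\[
2\le X_3\le X\le X_3+(2+4\beta)Y_3=2\mu-2-X_3+4\beta Y_3\le2\mu-4 .
\]
Since $\mu c_2<2$ and $2\mu-4<\mu^2/4=\mu c_1$, the triangle lies over a compact part of $\intr K$. The next argument is an instance of Wa\.zewski's principle.

\begin{lemma}\label{lem:cross}
Every path in $\{0<Y<Y_3\}$ from $\{A\le0\}$ to $\{A\ge s_0D\}$ meets $\cB\cap\Delta$. In particular, $\cB$ is an escape set.
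\end{lemma}

\begin{proof}
The path contains a subpath in $\Delta$ joining the two sides. On $\Delta$ we have $Y'\ge Y$ and $D'\ge D(1-s_0Y_3/2)>0$. On the side $A=0$, we have $D'=D$ and $A'=(1-2\beta)XD\ge s_0D'$. On the side $A=s_0D$,
\[
A'/D=s_0(1+\beta Y)-(1+4\beta)X\le(2+2\beta)(1+\beta)-(1+4\beta)(2+6\beta)\le0 .
\]
So the image of the subpath is again a path of the stated kind. Nested subpaths give a point whose orbit stays in $\Delta$.

Along this orbit $Y_n$ is nondecreasing and bounded, so $A_n\to0$. The last formula in Eq.(\ref{eq:AD}) then gives $D_n\to0$, so the point lies in $\cB$. Horizontal paths of small height give the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lee}, parts 1 and 2]
At $\mu_s=1+\sqrt8$, the logistic family unfolds a saddle-node cycle of period three. By Homburg and Young \cite{HY}, there is a set of $\mu<\mu_s$, of positive density at $\mu_s$, for which $f$ has an absolutely continuous invariant probability $m_\mu$ with support $K$. Along this set, $m_\mu$ converges weakly to the invariant probability on the cycle. Full support excludes renormalization in this range of $\mu$, so these maps are exact on $K$. After removal of a null set, Hypothesis \ref{h1} holds for them.

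The cycle has multiplier $1$. Since $\log|f'|$ is upper semicontinuous, $\limsup\chi\le0$ as $\mu\to\mu_s$ in this set.

In the coordinate $w=\mu_s(\frac12-x)$, the map at $\mu_s$ is $w\mapsto w^2-7/4$. The cycle consists of the roots of $8w^3+4w^2-18w-1$. Using $\mu_s^2=2\mu_s+7$, the product of $\mu_sx=\mu_s/2-w$ over the cycle is
\[
(\mu_s^3+\mu_s^2-9\mu_s-1)/8=(\mu_s+5)/2=3+\sqrt2 .
\]
Now $c_2>0.15>2\beta$, so $0<g(x)\le\mu x/2$ on $K$. Uniformly in $\beta$, therefore,
\[
\limsup\Lambda\le\frac13\log\frac{3+\sqrt2}{8}<0 .
\]

Let $\Gamma$ be the part of the set so close to $\mu_s$ that $\mu>3.82$ and $\chi+\Lambda<0$. Then Hypothesis \ref{h2} holds and $\kappa_*=\infty$. Also $g(x^*)=(\mu-1)/2-\beta\mu>1.37$ and $\mu-2<1.37^2$, so $0<\kappa<2$ by Lemma \ref{lem:pressure}. Part 2 follows from $\cB\subset\cS$, Lemma \ref{lem:cross} and Theorems \ref{thm:rare} and \ref{thm:over}.
\end{proof}

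\begin{proof}[Proof of Theorem \ref{thm:lee}, part 3]
Positive area follows from Theorem \ref{thm:rare}. Fix $\delta\le\delta_0/2$ so small that $\varphi$ varies by less than $|\Lambda|/4$ on intervals of length $\delta$.

Let $z\in\cE\setminus\overline{\cB}$. Take a small disc $V\ni z$ with rational center and radius, disjoint from $\cB$. Let $H_n$ be the projection of $F^nV$ to the $x$-axis, and let $n_1\le\infty$ be the first time with $|H_n|>\delta$.

We have $y_n=e^{\Lambda n+o(n)}$ along the orbit of $z$. Before time $n_1$, and once heights are small, the factors $g+\nu_0y$ on $F^nV$ differ by a ratio of at most $e^{|\Lambda|/3}$. Choose a large $n_0$ depending on $z$, and then take $V$ small enough. Then $n_1>n_0$, and by induction
\[
F^nV\subset I\times(0,e^{\Lambda n/2}]\qquad\text{for }n_0\le n\le n_1 .
\]

Suppose $n_1<\infty$. By exactness there is $l$, depending only on $\delta$, with $f^l(H_{n_1})\supset K$. Since $n_0$ is large, $F^{n_1+l}V$ contains a path of small height from $\{X<2\}$ to $\{X>2\mu-4\}$. By Lemma \ref{lem:cross} this path meets $\cB$, a contradiction.

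So $n_1=\infty$. Put $j=\lfloor|\Lambda|n/8\rfloor$. On $F^nV$, the first coordinate of $F^j$ differs from $f^j$ by at most $C4^je^{\Lambda n/2}$, which tends to zero. Thus $|f^jH_n|\le\delta_0$ for large $n$, and $|H_n|\le C\lambda^{-j}$ by Eq.(\ref{eq:shrink}). Heights on $F^nV$ are at least $e^{-Cn}$. Hence $\omega(F^nV)\le Ce^{-\tau n}$ for some $\tau>0$.

Apply Eq.(\ref{eq:main}) with $\Phi\equiv-\tau/2$, $a=1$, and $\psi$ the indicator of $F^{n+k}V$. For each $k$ we obtain
\[
\sum_n\omega\{z'\in F^kV\cap Q_\eta:\ n\text{ is free for }z'\}\le C\sum_ne^{\tau n/2}e^{-\tau n}<\infty .
\]
So almost every point of $F^kV\cap Q_\eta$ is stopped. But every point of $\cG$ has an iterate in $Q_\eta$ that is never stopped. Therefore $\cG\cap V$ is null. Countably many such discs cover $\cE\setminus\overline{\cB}$, so this set is null.
\end{proof}

\subsection{Growth rates near $4$}
The condition $\kappa\le\kappa_*$ also holds for most growth rates near $4$. Fix $\alpha>0$, $\beta=0$ and $1/3<\gamma<1$. By Tsujii \cite{Tsujii}, $m$ converges to the arcsine law as $\mu\to4$ along a set of density one at $4$. By \cite{Jak,Yoc,AM1,AM2}, we may assume Hypothesis \ref{h1} on this set.

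The arcsine mean of $\log(4x)$ is zero, so $\limsup\Lambda\le\log\gamma<0$. Using $\chi=h(m)\le\log2$ and Lemma \ref{lem:pressure},
\[
\limsup\frac1{\kappa_*}\le\max\Bigl(0,\frac{\log(2\gamma)}{\log2}\Bigr)<\frac{\log(3\gamma)}{\log2}\le\liminf\frac1\kappa .
\]
Hence chaotic extinction and the recovery law $p_\varepsilon(\cR_\eta)=\varepsilon^{\kappa+o(1)}$ hold on a set of growth rates of density one at $4$.

\section{Conclusions}
At the interspecies parameters of Lee et al., chaotic extinction occurs on a set of positive area, for a set of growth rates of positive measure. A predator of density below $\varepsilon$ escapes it with probability $\varepsilon^{\kappa+o(1)}$. The exponent is the least cost, per unit of logarithmic predator growth, of an unusually favorable prey history. Open sets of surviving states lie arbitrarily close to almost every state of the extinction set $\cE$. For $\beta=0$, the chance of surviving overpopulation falls faster than any power of the predator-to-prey ratio but remains positive.

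These results have limits. They concern sets of initial states and do not decide the fate of a particular simulated orbit. Periodic windows and other renormalizable growth rates are not treated. When $\kappa>\kappa_*$, we prove only that the recovery probability lies between $\varepsilon^{\kappa+o(1)}$ and $\varepsilon^{\kappa_*+o(1)}$. Whether orbits through the cusp can change the exponent in that range remains open.

\end{document}
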